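\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newtheorem{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\title[Exact decay rates for power-law damping]{Exact decay rates for waves with power-law damping and trapped rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the decay rate of waves on the two-torus under a nonlinear damping which behaves like $|u_t|^{p-1}u_t$ at small velocities and vanishes on a strip, to order $\beta$ at its edges. We prove matching upper and lower bounds for all $p>0$ and $\beta\ge0$. Superlinear damping can be faster than linear damping: when $\beta=0$, quadratic drag gives the rate $t^{-13/15}$, while the linear rate is $t^{-2/3}$. The proof combines an amplitude-dependent boundary layer with the Carleson--Sj\"olin theorem.
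\end{abstract}

\maketitle

\section{Introduction}

Put $\T=\R/2\pi\Z$, $M=\T_x\times\T_y$ and $\Box=\partial_t^2-\Delta$. We consider real solutions of
\begin{equation}\label{e:wave}
\Box u+Wg(u_t)=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in H^2(M)\times H^1(M),
\end{equation}
where $W\ge0$ is bounded and measurable, and $g$ is continuous and nondecreasing. The energy and its worst-case size are
\[
E_u(t)=\frac12\int_M u_t^2+|\nabla u|^2,\qquad
\mathcal N_R(t)=\sup\big\{E_u(t)^{1/2}:\|u_0\|_{H^2}+\|u_1\|_{H^1}\le R\big\}.
\]

Two things are known to make the decay merely polynomial: rays which never meet the damping, and a law $g$ which is not linear near zero. Sharp results are available for each separately. Here we find the exact rate when both are present.

\begin{thm}
Let $\sigma\in(0,\pi)$, $\beta\ge0$ and $p,p_0,C_0,R>0$. For $x\in[-\pi,\pi]$, let $V(x)=0$ if $|x|\le\sigma$ and $V(x)=(|x|-\sigma)^\beta$ otherwise. Assume that $C_0^{-1}V(x)\le W(x,y)\le C_0V(x)$ and
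\[
C_0^{-1}|s|^p\le|g(s)|\le C_0|s|^p\ \text{ for }|s|\le1,\qquad |g(s)|\le C_0|s|^{p_0}\ \text{ for }|s|\ge1.
\]
Then there is $C$ such that
\begin{equation}\label{e:main}
C^{-1}t^{-\alpha}\le\mathcal N_R(t)\le Ct^{-\alpha},\qquad t\ge1,
\end{equation}
where
\[
\alpha=\begin{cases}
\min\left\{\dfrac p{1-p},\ \dfrac{\beta+p+1}{\beta+3}\right\},&0<p<1,\\[3mm]
\dfrac{\beta+2}{\beta+3},&p=1,\\[3mm]
\min\left\{\dfrac1{p-1},\ \dfrac{4\beta+5p+3}{4\beta+3p+9}\right\},&p>1.
\end{cases}
\]
\end{thm}

\subsection*{Remarks}
\begin{enumerate}
\item The rate is strictly faster than the linear one exactly when $1<p<2+1/(\beta+2)$. This range always contains quadratic drag, $g(s)=|s|s$, for which $\alpha=(4\beta+13)/(4\beta+15)$.
\item The coefficient $W$ need not be continuous or independent of $y$. At infinity, $g$ may be bounded, linear, or of any polynomial growth.
\item The data which give the lower bound depend on $t$. We make no claim about lower bounds for a single solution.
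\end{enumerate}

Linear damping gives exponential decay under the geometric control condition \cite{BLR}. For polynomial rates in the presence of a family of trapped rays, see \cite{LR,BH,AL}. For $g(s)=s$ and $W=W(x)$, the exponent $(\beta+2)/(\beta+3)$ is due to Datchev and Kleinhenz \cite{DK}, and its optimality to Kleinhenz \cite{Kle}. Constant damping on a strip had been settled by Stahn \cite{Sta} and by Nonnenmacher in the appendix to \cite{AL}. Other shapes of the damped region are treated in \cite{Sun,DKP,AK}.

For nonlinear damping without trapped rays, the exponents $1/(p-1)$ and $p/(1-p)$ are classical; see \cite{Nak,Ala} and, for optimality in one dimension, \cite{VM}. With trapped rays, Bellassoued \cite{Bel} proved logarithmic decay. Phung \cite{Phu} transferred decay rates from the linear equation by comparison and interpolation, and Ammari, Bchatnia and El Mufti \cite{ABE} derived rates from weak observability. In these arguments the nonlinearity is a source of loss, so they do not detect an improvement on the linear rate. Paunonen and Seifert \cite{PS} showed, in an abstract setting, that the optimal linear rate persists if the damping is close to linear near zero. Joly and Laurent \cite{JL} treat linear damping with a nonlinear source. To our knowledge, the optimal rate in the present geometry was not known for any $p\ne1$.

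The exponents have the following heuristic meaning. A nearly vertical wave of frequency $q$ and velocity amplitude $a$ enters the damped region to a depth $\delta$ given by $q\delta^{\beta+p+1}a^{p-1}=1$. It is then mostly reflected, and it survives for a time $q/\delta$. A weaker damping lets it in further and so absorbs it sooner. If $p<1$, the longest-lived waves have small amplitude and are spread out in $y$. If $p>1$, they are pulses, as short as dispersion permits. The exponents $1/(p-1)$ and $p/(1-p)$ come from low frequencies.

Estimating in a layer of frequency-dependent thickness at the edge of the damping is a technique of \cite{DK}. In our proof the thickness also varies with the level set of the wave. For $p>1$ we must show in addition that the wave cannot be too concentrated, and for this we use the theorem of Carleson and Sj\"olin \cite{CS} in H\"ormander's form \cite{Hor}.

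\section{Proof of Theorem}

Implicit constants may depend on the parameters of the Theorem. We write
\[
r=p+1,\quad r'=\frac rp,\quad \kappa=\Big|\frac12-\frac1r\Big|,\quad \theta=\frac{\beta+1}r,\quad m=\beta+p+1,\quad \gamma=\frac{6-2p}{4\beta+5p+3},
\]
and $\delta_0=\min(1,\pi-\sigma)$. Then $1/\alpha$ equals $\max\{(1-p)/p,(\beta+3)/m\}$ for $p\le1$, and $\max\{p-1,1+\gamma\}$ for $p\ge1$. In all cases $\alpha<1$. For $p>1$ we have
\begin{equation}\label{e:gamma}
\gamma m=1-\tfrac14(p-1)(2+\gamma),\qquad \gamma\big(\tfrac12+\theta+\tfrac32\kappa\big)=\tfrac12-2\kappa.
\end{equation}

By the theory of maximal monotone operators \cite{Bre}, \eqref{e:wave} has a unique global solution, and $\|\nabla u_t\|_{L^2}^2+\|u_{tt}\|_{L^2}^2$ is bounded by its initial value. Since $H^1(M)\subset L^s(M)$ for all $s<\infty$, data of norm at most $R$ give
\begin{equation}\label{e:reg}
\|u_t(t)\|_{H^1}+\|u_{tt}(t)\|_{L^2}\lesssim1,\qquad E_u(0)-E_u(T)=\int_0^T\!\!\int_MWg(u_t)u_t.
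\end{equation}
Put $f=\Box u=-Wg(u_t)$. Integrals containing $V^{-1/p}$ are taken over $\{V>0\}$. We first check that large velocities are harmless.

\begin{lem}\label{l:diss}
If \eqref{e:reg} holds, then $\int_M\big(V|u_t|^r+V^{-1/p}|f|^{r'}\big)\lesssim\int_MWg(u_t)u_t$.
\end{lem}

\begin{proof}
Where $|u_t|\le1$ the inequality holds pointwise. Elsewhere the left integrand is $\lesssim Vh^b$, with $h=(|u_t|-\frac12)_+$ and $b=\max(r,p_0r')$. On the cylinders $\Omega_s=\{|x|>\sigma+s\}$, $0\le s\le\delta_0/2$, the Gagliardo--Nirenberg inequality gives, uniformly in $s$,
\[
\int_{\Omega_s}h^b\lesssim\|h\|_{H^1}^{b-1}\int_{\Omega_s}h\lesssim\int_{\Omega_s}h.
\]
Now $V$ is comparable to an average of the functions $1_{\Omega_s}$ against a positive measure. Hence $\int Vh^b\lesssim\int Vh\lesssim\int Wg(u_t)u_t$.
\end{proof}

For the upper bound in \eqref{e:main}, it is enough to find $K$ such that, whenever \eqref{e:reg} holds and $0<\e\le R$,
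\begin{equation}\label{e:half}
E_u(0)\le\e^2,\quad T=K\e^{-1/\alpha}\quad\Longrightarrow\quad E_u(T)\le\e^2/4.
\end{equation}
Indeed, we can then apply \eqref{e:half} to time translates of $u$, with $\e=2^{-j}R$. Implicit constants will not depend on $\e$ or $K$. Call a quantity \emph{negligible} if it is $o(1)T\e^2$ as $K\to\infty$, uniformly in $\e$ and $u$. In particular, $\e^{2-a}$ is negligible for $0\le a\le1/\alpha$. We assume $T\ge1$.

Let $Y=\R_t\times\T_y$. We write $\|\cdot\|_s$ for the norm of $L^s(Y)$, and $\|\cdot\|$ for that of $L^2(\T_x\times Y)$. We write $\|\cdot\|_\omega$ for the latter restricted to $\omega=\{|x|\ge\sigma+\delta_0/2\}$. Fix a real $\varphi_0\in C_c^\infty(0,1)$ with $\int\varphi_0^2=1$, and put
\[
\varphi(t)=\varphi_0(t/T),\qquad w=\varphi u_t.
\]
Multiply $\Box u=f$ by $\varphi^2(u-\bar u)$, where $\bar u(t)$ is the mean of $u$ over $M$. Since $\|u-\bar u\|_{L^r(M)}\lesssim\e$, Lemma \ref{l:diss} gives
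\[
TE_u(T)\le\int\varphi^2E_u\,dt\le\|w\|^2+O\big(\e^2+T^{1/r}\e^{1+2/r'}\big).
\]
The error is negligible, because $T^{1/r}\e^{1+2/r'}=T\e^2(\e^{(p-1)/p}/T)^{1/r'}$. So we need only prove $\|w\|^2\le T\e^2/5$.

The part of $w$ in $\omega$ is negligible. For $p\ge1$, Lemma \ref{l:diss} and H\"older's inequality give
\[
\|w\|_\omega^2\lesssim T^{1-2/r}\e^{4/r}=T\e^2(T\e^{p-1})^{-2/r}.
\]
For $p<1$, interpolation between $L^r$ and $L^{8-3r}$, with \eqref{e:reg}, gives $\|w\|_\omega^2\lesssim\e^{3/2}T^{1/4}$.

Next we localize in the frequencies $(\tau,k)$ dual to $(t,y)$. By \eqref{e:reg}, we can fix $L$ so that the region $|\tau|+|k|>L/\e$ contributes at most $T\e^2/10$ to $\|w\|^2$. Constants may now depend on $L$. By symmetry we consider only $\tau,k\ge0$.

Put $\xi_\pm=\tau\pm k$. Take cutoffs $\psi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $\psi\in C_c^\infty(\frac12,4)$ equal to $1$ on $[1,2]$. Let $q_0$ be a small constant, fixed in Lemma \ref{l:easy}. Let
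\[
q=2^iq_0\le L/\e,\qquad \lambda=2^{j/2}q_0\le q,\qquad i,j=0,1,2,\dots.
\]
The remaining region is covered, with bounded overlap, by \emph{blocks} $B$ with the following multipliers $P_B$:
\begin{itemize}
\item low blocks, $\psi_0(\xi_+/q_0)\psi_0(\xi_-/q_0)$ (where $q=q_0$) and $\psi(\xi_+/q)\psi_0(q\xi_-/q_0^2)$, for which we set $\lambda=q_0$;
\item elliptic blocks, $\psi(\xi_+/q)\psi(-q\xi_-/\lambda^2)$;
\item hyperbolic blocks, $\psi(\xi_+/q)\psi(q\xi_-/\lambda^2)$.
\end{itemize}
The kernels of $P_B$ and $q^{-1}\partial_tP_B$ are uniformly bounded in $L^1(Y)$. Since
\[
\Box w=\partial_t(\varphi f+2\varphi'u_t)-\varphi'f-\varphi''u_t,
\]
the function $w_B=P_Bw$ solves
\begin{equation}\label{e:block}
-\partial_x^2w_B-\xi_+\xi_-w_B=q(F_B+G_B),\qquad qF_B=P_B\big(\partial_t(\varphi f)-\varphi'f\big).
\end{equation}
Here $F_B=0$ for $|x|\le\sigma$, and Lemma \ref{l:diss} gives
\begin{equation}\label{e:bounds}
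\int\Big(V\|w_B\|_r^r+V^{-1/p}\|F_B\|_{r'}^{r'}\Big)dx\lesssim\e^2,\qquad \sum_B\|G_B\|^2\lesssim\frac{\e^2}T.
\end{equation}
Define
\[
S_B=\|w_B\|_\omega^2+q^{2/\alpha}\|G_B\|^2+q\lambda^{2\kappa-1}\e^2.
\]
As $\kappa<1/2$, the sum $\sum_BS_B$ is negligible. It remains to show that $\sum_B\|w_B\|^2$ is negligible.

On a hyperbolic block, let $\Lambda=(\xi_+\xi_-)^{1/2}\approx\lambda$. We need two multiplier estimates. They are of a standard type, but we need the dependence on $q$ and $\lambda$.

\begin{lem}\label{l:mult}
The following hold on functions on $Y$ with spectrum in a hyperbolic block.

\textup{(a)} For $|X|\le2\pi$, the operators $e^{iX\Lambda}$, $\lambda\Lambda^{-1}e^{iX\Lambda}$ and $\sin(X\Lambda)/(X\Lambda)$ have norm $\lesssim\lambda^\kappa$ on $L^r$ and on $L^{r'}$.

\textup{(b)} Let $2\le s<4$, $3/\rho=1-1/s$ and $\lambda/q\lesssim\nu\lesssim1$. If $\Pi$ is supported in an interval of length $O(\nu)$ and $|\Pi^{(j)}|\lesssim_j\nu^{-j}$ for all $j$, then
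\[
\|\Pi(\Lambda)\|_{L^s\to L^\rho}\lesssim(\lambda^{1/2}\nu^{3/2})^{1/s-1/\rho}.
\]
\end{lem}

\begin{proof}
Use the dual variables $\zeta=(\xi_+/q,\,q\xi_-/\lambda^2)$ and $z=\big(q(t+y)/2,\,\lambda^2(t-y)/2q\big)$. Then $\Lambda=\lambda\sqrt{\zeta_1\zeta_2}$, and we may insert a fixed cutoff in $C_c^\infty((0,\infty)^2)$ into each multiplier.

For (a), cut the support into $O(\lambda^{1/2})$ sectors of aperture $\approx\lambda^{-1/2}$, as in \cite{SSS}. On each sector, $X\Lambda$ differs from a linear function by a function whose derivatives are bounded at the scale of the sector. Thus the first two kernels have $L^1$ norm $O(\lambda^{1/2})$, and we interpolate with the $L^2$ bound. The third operator is an average of operators of the first kind.

For (b), put $\mu=\nu/\lambda$ and write $\zeta=(\varrho e^a,\varrho e^{-a})$. Apply stationary phase in $a$ and integrate by parts in $\varrho$. Up to an error $O(\mu\langle z\rangle^{-10})$, the kernel on $\R^2_z$ is a sum, over signs and dyadic $\ell\ge1$, of the terms
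\begin{equation}\label{e:kernel}
\mu\,\ell^{-1/2}(1+\mu\ell)^{-10}e^{\pm ic\sqrt{z_1z_2}}\,b_{\ell,\pm}(z/\ell).
\end{equation}
Here $c\approx1$, and the $b_{\ell,\pm}$ form a bounded subset of $C_c^\infty(\{z_1z_2>0\})$.

We use the following result of \cite{Hor}. Suppose $\Phi$ is real, $b\in C_c^\infty(\R^2\times\R)$, and $\partial_v\nabla_z\Phi$ and $\partial_v^2\nabla_z\Phi$ are linearly independent on the support of $b$. Then the kernel $e^{i\ell\Phi(z,v)}b(z,v)$ defines an operator $L^s(\R)\to L^\rho(\R^2)$ of norm $O(\ell^{-2/\rho})$, provided $\rho>4$ and $3/\rho=1-1/s$.

Rescale \eqref{e:kernel} by $\ell$, localize the input to unit squares, and freeze one of its coordinates. The hypothesis holds because $\nabla\sqrt{z_1z_2}$ traces out a hyperbola with nonzero speed as $z_1$ varies. So convolution with \eqref{e:kernel} has norm $\lesssim\mu\ell^{3/2-2/s}(1+\mu\ell)^{-10}$ from $L^s(\R^2)$ to $L^\rho(\R^2)$.

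The cylinder $Y$ is the quotient of $\R^2_z$ by a translation of length $\gtrsim q$. The output on one period depends on the input on $O(1+\ell/q)$ periods, so passing to $Y$ costs at most a factor $1+\ell/q\lesssim1+\mu\ell$. Summing in $\ell$ gives $\mu^{2/s-1/2}=\mu^{\frac32(1/s-1/\rho)}$, which also bounds the contribution of the error. Finally, $dz=\frac12\lambda^2\,dt\,dy$ contributes the factor $\lambda^{2(1/s-1/\rho)}$.
\end{proof}

On a hyperbolic block, define $a_\pm=\Lambda^{-1}\partial_xw_B\pm iw_B$. By \eqref{e:block},
\begin{equation}\label{e:ode}
(\partial_x\mp i\Lambda)a_\pm=H:=-q\Lambda^{-1}(F_B+G_B),\qquad w_B=(a_+-a_-)/2i.
\end{equation}
Let $N_B$ be the largest of the four norms $\|a_\pm(\sigma)\|_2$, $\|a_\pm(-\sigma)\|_2$. Put $N_B=0$ for the other blocks.

\begin{lem}\label{l:easy}
If $q_0$ is small enough, then $\|w_B\|^2\lesssim S_B+N_B^2$ for every block.
\end{lem}

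\begin{proof}
Pair \eqref{e:block} with $w_B$. By \eqref{e:bounds} and H\"older's inequality,
\[
\|\partial_xw_B\|^2-\langle\xi_+\xi_-w_B,w_B\rangle\lesssim q\e^2+q\|G_B\|\|w_B\|.
\]
On elliptic blocks $-\xi_+\xi_-\ge\lambda^2/4$, which suffices. On low blocks $|\xi_+\xi_-|\le8q_0^2$, and we use the Poincar\'e inequality $\|w_B\|\lesssim\|\partial_xw_B\|+\|w_B\|_\omega$, with $q_0$ small.

On a hyperbolic block, \eqref{e:ode} gives, for $-\sigma\le x\le\pi$,
\[
w_B(x)=\frac{e^{i(x-\sigma)\Lambda}a_+(\sigma)-e^{-i(x-\sigma)\Lambda}a_-(\sigma)}{2i}+\int_\sigma^x\sin((x-x')\Lambda)H(x')\,dx'.
\]
Pair with $w_B(x)$ and integrate in $x$. The term $F_B$ enters only when $\sigma<x'<x$, and then $V(x')\le V(x)$. By Lemma \ref{l:mult}(a) and \eqref{e:bounds}, it contributes at most a constant times
\[
q\lambda^{\kappa-1}\int V^{-1/r}\|F_B\|_{r'}\,dx'\int V^{1/r}\|w_B\|_r\,dx\lesssim q\lambda^{\kappa-1}\e^2.
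\]
The other terms contribute $O\big((N_B+q\|G_B\|)\|w_B\|\big)$. The interval $[-\pi,-\sigma]$ is treated in the same way.
\end{proof}

Our main task is therefore to prove that
\begin{equation}\label{e:goal}
\sum_BN_B^2\quad\text{is negligible.}
\end{equation}
Fix a hyperbolic block. The four amplitudes are handled identically, so we suppose that $N_B=\|A\|_2$, where $A=a_+(\sigma)$.

Let $X=x-\sigma$ and $0<\delta\le\delta_0$. Let $\chi(X)$ be a cutoff at scale $\delta$, equal to $1$ for $X\le\delta/2$ and to $0$ for $X\ge\delta$. Integrating \eqref{e:ode} against $\chi e^{\mp iX\Lambda}$ gives
\begin{align*}
A&=\int_0^\delta(\Lambda^{-1}\chi''-2i\chi')e^{-iX\Lambda}w_B\,dX-\int_0^\delta\chi e^{-iX\Lambda}H\,dX,\\
w_B(\sigma)&=-\int_0^\delta\big(\chi''\Lambda^{-1}\sin X\Lambda+2\chi'\cos X\Lambda\big)w_B\,dX+\int_0^\delta\chi\sin(X\Lambda)H\,dX.
\end{align*}
Write these as $A=A_1+A_2+A_3$ and $w_B(\sigma)=b_1+b_2+b_3$, where the three terms contain $w_B$, $F_B$ and $G_B$ respectively. By \eqref{e:bounds},
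\[
\int_{\delta/2}^\delta\|w_B\|_r\,dX\lesssim\delta^{1-\theta}\e^{2/r},\qquad \int_0^\delta\|F_B\|_{r'}\,dX\lesssim\delta^\theta\e^{2/r'}.
\]
Hence Lemma \ref{l:mult}(a) gives
\begin{align}
\|A_1\|_r&\lesssim\lambda^\kappa\delta^{-1-\theta}\e^{2/r},&\|A_2\|_{r'}&\lesssim q\lambda^{\kappa-1}\delta^\theta\e^{2/r'},&\|A_3\|_2&\lesssim q\delta^{1/2}\|G_B\|,\label{e:A}\\
\|b_1\|_r&\lesssim\lambda^\kappa\delta^{-\theta}\e^{2/r},&\|b_2\|_{r'}&\lesssim q\lambda^\kappa\delta^{1+\theta}\e^{2/r'},&\|b_3\|_2&\lesssim q\|G_B\|.\label{e:b}
\end{align}
The trace $w_B(-\sigma)$ has a decomposition with the same bounds. When $\delta=\delta_0$, the support of $\chi'$ lies in $\omega$, and so
\begin{equation}\label{e:bulk}
\|A_1\|_2^2+\|A_3\|_2^2\lesssim S_B\qquad(\delta=\delta_0).
\end{equation}

We use two further lemmas. The first chooses a layer for each level of $|A|$. The second bounds how concentrated $A$ can be.

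\begin{lem}\label{l:level}
Let $h>0$. Put $A^\flat=\min(|A|,h)$ if $p>1$, and $A^\flat=(|A|-h)_+$ if $p<1$. Then
\[
\|A^\flat\|_2^2\lesssim S_B+\e^2q\lambda^{2\kappa-1}\big(qh^{p-1}\lambda^{-1-\kappa(p-1)}\big)^{1/m}.
\]
\end{lem}

\begin{lem}\label{l:conc}
Let $1<p\le9/4$ and $N_0=\e q^{(1+\gamma)/2}$. There are constants $C_1$ and $C$ such that, with $h=C_1\lambda^{7/4}q^{-3\gamma/4}N_B$,
\[
\|(|A|-h)_+\|_2\le\tfrac12N_B+CS_B^{1/2}+C\lambda^{-1/8}N_0(\e q)^{-2\kappa}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:level}]
For $s>0$ define $\delta(s)$ by
\[
\delta(s)^{-m}=qs^{p-1}\lambda^{-1-\kappa(p-1)},
\]
and define $s_0$ by $\delta(s_0)=\delta_0$. If $\delta(s)\le\delta_0$, then \eqref{e:A} with $\delta=\delta(s)$ gives
\begin{equation}\label{e:balance}
s^{2-r}\|A_1\|_r^r+s^{2-r'}\|A_2\|_{r'}^{r'}\lesssim\e^2q\lambda^{2\kappa-1}/\delta(s).
\end{equation}
Indeed, the definition of $\delta(s)$ makes the bounds for the two terms equal. By Chebyshev's inequality,
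\begin{equation}\label{e:cheb}
s^2\,|\{|A|>s\}|\lesssim\e^2q\lambda^{2\kappa-1}/\delta(s)+q^2\delta(s)\|G_B\|^2.
\end{equation}
Pointwise, with sums over $j\ge0$, we have
\begin{align*}
(A^\flat)^2&\lesssim\min(|A|,s_0)^2+\sum_{s=2^js_0\le h}s^21_{|A|>s}&&(p>1),\\
(A^\flat)^2&\lesssim|A|^21_{|A|>s_0}+\sum_{s=2^jh<s_0}s^21_{|A|>s}&&(p<1).
\end{align*}
In both cases the first term is $\lesssim|A_1|^2+|A_3|^2+s_0^{2-r'}|A_2|^{r'}$, where we take $\delta=\delta_0$. Its integral is $\lesssim S_B$ by \eqref{e:bulk} and \eqref{e:balance}. In the sums, $\delta(s)$ runs through a geometric progression in $[\delta(h),\delta_0]$. Summing \eqref{e:cheb} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:conc}]
Here $0<\gamma<1$ and $\kappa\le5/26$. Put
\[
\delta=\delta_0(q_0/q)^\gamma,\qquad \nu=\lambda\delta\gtrsim\lambda/q,\qquad D=\lambda^2\nu^{3/2},\qquad \rho=3r',
\]
so that $h\approx C_1D^{1/2}N_B$. Follow \eqref{e:ode} across $[-\sigma,\sigma]$ and back, using $a_+-a_-=2iw_B$ at each end. This gives
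\begin{equation}\label{e:trip}
(1-e^{4i\sigma\Lambda})A=2ie^{2i\sigma\Lambda}w_B(-\sigma)-2ie^{4i\sigma\Lambda}w_B(\sigma)+G',\qquad\|G'\|_2\lesssim q\|G_B\|.
\end{equation}

Call $\Pi$ a \emph{comb of width} $n$, where $\lambda/q\lesssim n\lesssim1$, if it is supported within $O(n)$ of $(\pi/2\sigma)\Z$ and $|\Pi^{(j)}|\lesssim_jn^{-j}$. On the block, a comb is a sum of $O(\lambda)$ functions as in Lemma \ref{l:mult}(b), with bounded overlap. With $D_n=\lambda^2n^{3/2}$, it follows that
\begin{equation}\label{e:comb}
\|\Pi\|_{L^2\to L^6}\lesssim D_n^{1/3},\qquad \|\Pi\|_{L^{r'}\to L^2}\lesssim D_n^\kappa,\qquad \|\Pi\|_{L^r\to L^\rho}\lesssim\lambda^{1/2+2\kappa}D_n^{1/r-1/\rho}.
\end{equation}
The first bound uses $s=2$, Cauchy--Schwarz and Plancherel. The second follows from the first by interpolation with $L^2$ and duality. The third uses $s=r$ and the triangle inequality.

Let $\Pi_n=\psi_0(n^{-1}\sin2\sigma\Lambda)$, which equals $1$ if $n\ge1$. Then
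\[
A=\Pi_\nu A+\sum_{n=2^j\nu<1}(\Pi_{2n}-\Pi_n)A.
\]
The multiplier $\Pi_\nu$ is a comb of width $\min(\nu,1)$, so $A'=\Pi_\nu A$ obeys $\|A'\|_6\lesssim D^{1/3}N_B$.

To treat the sum, note that $n(\Pi_{2n}-\Pi_n)/(1-e^{4i\sigma\Lambda})$ is a comb of width $n$, and remains one after multiplication by $e^{2i\sigma\Lambda}$ or $e^{4i\sigma\Lambda}$. Substitute \eqref{e:trip} and decompose both traces as in \eqref{e:b}. Let $A''$ collect the terms of type $b_1$, and let $A'''$ collect the rest. The sums over $n$ are dominated by $n=\nu$, since $\frac32(1/r-1/\rho)<1$ and $\frac32\kappa<1$. Thus \eqref{e:b} and \eqref{e:comb} give
\[
\|A''\|_\rho\lesssim D^{1/2-1/\rho}U_1,\qquad \|A'''\|_2\lesssim U_2+q^{1+\gamma}\|G_B\|,
\]
where, by \eqref{e:gamma},
\begin{align*}
U_1&=\lambda^{-1/2-\kappa/2}\delta^{-1-\theta-3\kappa/2}\e^{1-2\kappa}\approx\lambda^{-1/2-\kappa/2}N_0(\e q)^{-2\kappa},\\
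U_2&=\lambda^{-1+9\kappa/2}q\,\delta^{\theta+3\kappa/2}\e^{1+2\kappa}\approx\lambda^{-1+9\kappa/2}N_0(\e q)^{2\kappa}.
\end{align*}
Both are $\lesssim\lambda^{-1/8}N_0(\e q)^{-2\kappa}$, because $\e q\le L$ and $9\kappa/2\le45/52$.

If $N_B\le U_1$, the lemma is immediate. Otherwise,
\begin{align*}
\|(|A'|-h/2)_+\|_2^2&\lesssim h^{-4}\|A'\|_6^6\lesssim C_1^{-4}N_B^2,\\
\|(|A''|-h/2)_+\|_2^2&\lesssim h^{2-\rho}\|A''\|_\rho^\rho\lesssim N_B^{2-\rho}U_1^\rho\le U_1^2.
\end{align*}
Since $(|A|-h)_+\le(|A'|-h/2)_++(|A''|-h/2)_++|A'''|$, it remains to take $C_1$ large.
\end{proof}

\begin{proof}[Proof of \eqref{e:goal}]
There are four cases. All sums are over $q_0\le\lambda\le q\le L/\e$, as above.

1. Suppose $1<p\le9/4$. We may assume $N_B>0$. Take $h$ as in Lemma \ref{l:conc}. By \eqref{e:gamma}, the last term in Lemma \ref{l:level} is at most a constant times
\[
N_0^2\,\lambda^{2\kappa-1+(7p-11)/4m}\,(\e qN_B/N_0)^{(p-1)/m}\lesssim\lambda^{-1/4}N_0^2(N_B/N_0)^{(p-1)/m}.
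\]
Here we used $2\kappa-1\le-32/52$ and $(7p-11)/4m\le19/52$. Now $|A|=\min(|A|,h)+(|A|-h)_+$ and $(p-1)/m<1$. So the two lemmas and Young's inequality give
\[
N_B^2\lesssim S_B+\lambda^{-1/4}N_0^2(\e q)^{-4\kappa}=S_B+\lambda^{-1/4}\e^{2-4\kappa}q^{1+\gamma-4\kappa}.
\]
Since $4\kappa<1$, the last terms sum to $O(\e^{2-(1+\gamma)})$, which is negligible.

2. Suppose $p>9/4$, and take $\delta=\delta_0$. The block has measure $O(\lambda^2)$ in $\R\times\Z$. The Hausdorff--Young inequality therefore gives $\|F_B\|_2\lesssim\lambda^{2\kappa}\|F_B\|_{r'}$, and so $\|A_2\|_2\lesssim q\lambda^{2\kappa-1}\e^{2/r'}$. By \eqref{e:bulk},
\[
N_B^2\lesssim S_B+q^2\lambda^{4\kappa-2}\e^{4/r'}.
\]
The last terms sum to $O(\e^{2-4/r})$. This is negligible because $4/r\le p-1$.

3. Suppose $p=1$, and take $\delta=\delta_0(\lambda/q)^{1/m}$ in \eqref{e:A}. Then $N_B^2\lesssim S_B+\e^2(q/\lambda)^{1/\alpha}$, and the sum is negligible.

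4. Suppose $p<1$. We first show that
\begin{equation}\label{e:tail}
\|A1_{|t|>2T}\|_2^2\lesssim S_B.
\end{equation}
Take $\delta=\delta_0$. By \eqref{e:bulk}, only $A_2$ needs to be considered. It is obtained by applying multipliers to $\varphi f$ and $\varphi'f$, which are supported in $0\le t\le T$ and have $L^2$ norm $O(T^{1/2})$. For fixed $k$, these multipliers have support of length $O(q)$ in $\tau$, and their $j$th derivatives in $\tau$ are $O(q^{j+1})$. Hence
\[
\|A_21_{|t|>2T}\|_2\lesssim_jq^3(q/T)^{j-1}T^{1/2}.
\]
As $q\lesssim T^\alpha$ and $\alpha<1$, this is $O(T^{-\alpha})=O(\e)$ for large $j$. This proves \eqref{e:tail}, since $\e^2\lesssim S_B$.

By \eqref{e:tail} and Lemma \ref{l:level}, for every $h>0$,
\[
N_B^2\lesssim S_B+Th^2+\e^2q\lambda^{2\kappa-1}(qh^{p-1})^{1/m}.
\]
Choose $h=K^{-1}\e(\e q/\lambda)^c$, with $c>0$ so small that $c(1-p)/m<1-2\kappa$. The last two terms then sum to
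\[
O\big(K^{-2}T\e^2+K^{(1-p)/m}\e^{2-(\beta+3)/m}\big).
\]
This is negligible because $(1-p)/m<1$ and $(\beta+3)/m\le1/\alpha$.
\end{proof}

This proves \eqref{e:half}, and with it the upper bound in \eqref{e:main}.

\begin{proof}[Proof of the lower bound in \eqref{e:main}]
Let $v$ be smooth and real, with $\Box v=0$ for $|x|\le\sigma$ and with data of norm at most $R$. Let $u$ solve \eqref{e:wave} with the same data. Put
\[
I=\int_0^T\!\!\int_M\big(V|v_t|^r+V^{-1/p}|\Box v|^{r'}\big),\qquad \mathcal D=\int_0^T\!\!\int_MWg(u_t)u_t.
\]
By Lemma \ref{l:diss} and the inequalities of H\"older and Young,
\[
E_{u-v}(T)=\int_0^T\!\!\int_M(f-\Box v)(u_t-v_t)\le-\mathcal D+C\big(\mathcal D^{1/r'}I^{1/r}+\mathcal D^{1/r}I^{1/r'}+I\big)\lesssim I.
\]
Similarly, $|E_v(T)-E_v(0)|\lesssim I$. Hence $E_u(T)^{1/2}\ge E_v(0)^{1/2}-CI^{1/2}$.

It therefore suffices to construct, for each small $\e$, such a function $v$ with data $O(1)$ in $H^2\times H^1$, with $E_v(0)\gtrsim\e^2$, and with
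\begin{equation}\label{e:test}
\int_M\big(V|v_t|^r+V^{-1/p}|\Box v|^{r'}\big)\lesssim\e^{2+1/\alpha},\qquad 0\le t\le\e^{-1/\alpha}.
\end{equation}
Indeed, we can multiply $v$ by a fixed constant to make its data have norm at most $R$. Taking $T=c\e^{-1/\alpha}$ with $c$ small then gives $\mathcal N_R(T)\gtrsim\e$. This covers all large $T$, and $\mathcal N_R$ is nonincreasing.

If $1/\alpha=p-1$, take $v=\e\sin(y-t)$. If $1/\alpha=(1-p)/p$, take $v=\e v_0(x)$ with a fixed nonzero $v_0\in C_c^\infty(\sigma,\pi)$.

In the remaining cases we use a Dirichlet mode with a boundary layer; compare the linear constructions in \cite{AL,Kle}. Put
\[
q=1/\e,\qquad \delta=q^{1-1/\alpha},\qquad J=\begin{cases}1,&p\le1,\\q\delta^{1/2},&p>1,\end{cases}\qquad a=J^{1/2}/q.
\]
Then $q\delta^ma^{p-1}=1$; for $p>1$ this is \eqref{e:gamma}. Let $\mu=\pi/(2\sigma+4\delta)$. Let $\phi$ be the convolution of $\cos(\mu x)1_{|x|<\sigma+2\delta}$ with a standard mollifier supported in $[-\delta,\delta]$. Then $\phi$ is supported in $|x|\le\sigma+3\delta$, and it is $O(\delta)$ for $|x|\ge\sigma$. Moreover, $\phi''+\mu^2\phi$ is $O(\delta^{-1})$ and is supported in $\sigma+\delta\le|x|\le\sigma+3\delta$. Define
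\[
v=\phi(x)\Psi(t,y),\qquad \Psi=\frac a{qJ}\sum_{k\in\Z}\psi_0\Big(\frac{k-q}J\Big)\cos\big(ky-t\sqrt{k^2+\mu^2}\big).
\]
Then $\Box v=-(\phi''+\mu^2\phi)\Psi$ and $E_v(0)\gtrsim a^2/J=\e^2$. The data are bounded in $H^2\times H^1$, since $\|\phi''\|_{L^2}\lesssim\delta^{-1/2}\lesssim q^2$.

For $0\le t\le q/\delta=\e^{-1/\alpha}$ we claim that
\[
|\Psi_t|+q|\Psi|\lesssim a\big(1+J\operatorname{dist}(y-c_qt,2\pi\Z)\big)^{-2},\qquad c_q=q/\sqrt{q^2+\mu^2}.
\]
This is clear if $J=1$. Otherwise, the second derivative of $\sqrt{k^2+\mu^2}$ is $O(q^{-3})$ on the support, and $tJ^2q^{-3}\le1$. The claim then follows from Poisson summation and two integrations by parts. Consequently,
\begin{align*}
\int_MV|v_t|^r&\lesssim\delta^{\beta+1+r}a^r/J=\e^2\delta^{m+1}a^{p-1}=\e^2\delta/q,\\
\int_MV^{-1/p}|\Box v|^{r'}&\lesssim\delta^{-(\beta+1)/p}(a/q)^{r'}/J=\e^2\big(\delta^{-\beta-1}a^{1-p}q^{-p-1}\big)^{1/p}=\e^2\delta/q.
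\end{align*}
Since $\delta/q=\e^{1/\alpha}$, this is \eqref{e:test}.
\end{proof}

\end{document}
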